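\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Discrete Homotopy Groups of a Finite Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carranza and Kapulkin showed that a fibration of graphs has a long exact
sequence of discrete homotopy groups. In this paper, we prove that the sequence
degenerates whenever the fiber is finite: every connecting homomorphism
$A_n(G)\to A_{n-1}(F)$ with $n\geq 2$ is zero. In particular, there is no Hopf
fibration of finite graphs, and only aspherical graphs have finite universal
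bundles. More generally, a graph map with finite fibers through which every cube
can be lifted is onto on all higher homotopy groups, even though the lifts are
not required to be compatible with each other. The proof is a counting argument
on dense subgraphs of the Boolean lattice. As a corollary, a finite graph whose
cubes can be contracted in a bounded number of steps is aspherical.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{S:Introduction}

In this paper we prove a rigidity theorem for finite graphs in discrete homotopy
theory, also called $A$-theory. It says that the long exact sequence of a
fibration, which is the basic tool for computing homotopy groups, cannot relate
different degrees when the fiber is finite, except in the way that a finite
covering does.

The groups $A_n(G)$ of a graph $G$ were defined by Barcelo, Kramer, Laubenbacher
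and Weaver \cite{BKLW}. They offer the prospect of computing topological
invariants by combinatorial arguments on finite graphs. Barcelo and Smith
\cite{BS} carried this out for the graph of the permutahedron, and recovered the
first Betti number of the complement of the $3$-equal arrangement. Barcelo,
Severs and White \cite{BSW} extended the connection with arrangements to all
finite reflection groups. These results concern $A_1$. The higher groups have
been much harder to compute.

A general framework for them was provided by Carranza and Kapulkin \cite{CK}.
Proving a conjecture from \cite{BBLL}, they identified $A_n(G)$ with the $n$th
homotopy group of a space $NG$, the cubical nerve of $G$. They also defined
fibrations of graphs, and showed that a fibration $p:E\to G$ with fiber $F$ has a
long exact sequence
\begin{equation}
\label{E:LES}
\cdots\longrightarrow A_n(F)\longrightarrow A_n(E)\overset{p_*}{\longrightarrow}
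A_n(G)\overset{\partial}{\longrightarrow}A_{n-1}(F)\longrightarrow\cdots .
\end{equation}
It is now known that graphs model all homotopy types in any finite range of
degrees \cite{CK2}, and that every sequence of groups, abelian from the second
one on, is the sequence of homotopy groups of a possibly infinite graph
\cite{Wille}. On the other hand, Ivanov and Xu \cite{IX} have shown, using Adams
maps and long Whitehead products, that $S^2\vee S^2$ is not the nerve of any
graph.

None of these results addresses whether (\ref{E:LES}) can be put to work within
finite graphs. The first example one would try is the Hopf fibration
$S^1\to S^3\to S^2$. It is not necessary to model the two spheres exactly, so the
obstruction of \cite{IX} does not apply. All that one asks for is a fibration
whose fiber is a cycle $F$, and for which $\partial:A_2(G)\to A_1(F)$ is not
zero. We show that no such fibration exists, and that the same is true for every
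finite fiber and in every higher degree. Namely, if $F$ is finite then
$$0\longrightarrow A_n(F)\longrightarrow A_n(E)\longrightarrow A_n(G)
\longrightarrow 0$$
is exact for all $n\geq 2$, and $A_1(F)\to A_1(E)$ is injective.

Very little of the definition of a fibration is needed. Our main theorem applies
to any graph map $p:E\to G$ with a finite fiber such that each cube in $G$, taken
by itself, can be lifted to $E$. It states that, for a suitable base vertex,
$$p_*:A_n(E)\longrightarrow A_n(G)\quad\text{is onto for all } n\geq 2.$$
Nothing of the kind holds for simplicial complexes. Every finite complex is
covered by the disjoint union of its simplices, which has no homotopy at all. The
theorem also becomes false if only the cubes up to some fixed dimension are
required to lift. Thus, although its conclusion is already of interest for $A_2$,
its proof has to use cubes of unbounded dimension.

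In Section \ref{S:Definitions} we recall the facts of $A$-theory that we need. In
Section \ref{S:Dense} we place a graph $\Gamma$ of large degree and large girth
in the Boolean lattice, and give coordinates on a thick neighborhood of it. The
embedding is the one associated with the mod $2$ homology cover, as in the work
of Arzhantseva, Guentner and \v{S}pakula \cite{AGS}. The coordinates are made
integral by a rounding that depends on parity, and a rounding of the same kind
appears in \cite[Lemma 2.2]{IX}.

In Section \ref{S:Test} we fix a class $\alpha\in A_n(G)$ and construct a family
of cubes in $G$, all of them constant on $\Gamma^{n-1}$. For each of a large
number of tori in $\Gamma^{n-1}$, we may choose independently whether or not a
chain bounded by that torus is wrapped around $\alpha$. The point is that there
are many more tori than vertices.

Section \ref{S:Fibrations} contains the main theorem. By the pigeonhole
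principle, two of our cubes have lifts that agree on $\Gamma^{n-1}$, and gluing
these lifts produces a lift of $\alpha$. Among the corollaries, a finite graph
with a non-zero higher homotopy group contains cubes that take arbitrarily long
to contract. This may be compared with the bounds on the width of homotopies
obtained by Calder and Siegel \cite{CS}, which depend on the dimension of the
domain. We do not settle whether a finite graph can be an Eilenberg--MacLane
graph of degree $n\geq 2$. We show only that such a graph cannot be obtained in
the classical way, as the base of a finite universal bundle.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discrete Homotopy Theory for Graphs}
\label{S:Definitions}

This section fixes our notation. Details can be found in \cite{CK} and
\cite{Wille}. All graphs are simple and undirected, and they may be infinite
unless we say otherwise.

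\begin{definition}
$ $
\begin{enumerate}
\item A \textit{graph map} is a map of vertex sets that sends adjacent vertices
to vertices that are adjacent or equal.
\item The \textit{cartesian product} $G\,\Box\, H$ has vertex set
$V(G)\times V(H)$. Two vertices are adjacent if they agree in one coordinate and
are adjacent in the other. We write $G^k$ for the $k$-fold cartesian power.
\item Let $I_L$ be the path with vertices $0,1,\ldots,L$. A \textit{homotopy of
length} $L$ is a graph map $H\,\Box\, I_L\to G$. A graph is \textit{contractible}
if its identity map is homotopic to a constant map.
\item A \textit{cube in} $G$ is a graph map $I_1^d\to G$, for some $d\geq 0$.
\end{enumerate}
\end{definition}

The graph $I_1^d$ is the Hasse diagram of the Boolean lattice $B_d$, and we view
its vertices as subsets of a $d$-element set. We write $\Z$ for the two-way
infinite path and $C_m=\Z/m\Z$ for the cycle of length $m$. The group $A_n(G,v)$
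consists of the graph maps $\alpha:\Z^n\to G$ that are equal to $v$ outside a
finite set, up to homotopies with the same property. A connected graph is
\textit{aspherical} if $A_n(G)=0$ for all $n\geq 2$.

The cubes in $G$ form a cubical set $N_1G$, and the \textit{nerve} $NG$ is its
geometric realization. Let $Z$ be an induced subgraph of a cartesian product of
paths and cycles. We denote by $|Z|$ the complex formed by those unit cubes of
the product all of whose vertices lie in $Z$, and we call them the \textit{faces}
of $|Z|$. A graph map $\sigma:Z\to G$ induces a continuous map
$|\sigma|:|Z|\to NG$, which is constant on each face on which $\sigma$ is
constant. For a graph map $p$ we have $|p\circ\sigma|=Np\circ|\sigma|$. In
particular, a representative $\alpha$ of a class in $A_n(G,v)$ gives a map
$|\alpha|:\R^n\to NG$ that is constant outside a compact set.

\begin{theorem}[{\cite[Theorem 5.1]{CK}; see also \cite[Section 3]{Wille}}]
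\label{T:Nerve}
The assignment $\alpha\mapsto|\alpha|$ induces a natural isomorphism
$A_n(G,v)\cong\pi_n(NG,v)$.
\end{theorem}

It follows that a product of finite paths, being a contractible graph, has a
contractible nerve.

The maps $I_L^d\to G$ also form a cubical set $N_LG$. Collapsing an end edge of
$I_{L+1}$, alternately at the two ends, gives inclusions $N_LG\to N_{L+1}G$.
Their union $N_\infty G$ is a Kan complex, and $N_1G\to N_\infty G$ is a weak
equivalence \cite{CK}.

\begin{definition}
Let $p:E\to G$ be a graph map.
\begin{enumerate}
\item The \textit{fiber} of $p$ over a vertex $v$ is the subgraph induced on
$p^{-1}(v)$.
\item The map $p$ is a \textit{fibration} \cite{CK} if $N_\infty p$ is a Kan
fibration.
\item The map $p$ \textit{lifts cubes} if for each cube $\sigma$ in $G$ there is
a cube $\widetilde\sigma$ in $E$ with $p\circ\widetilde\sigma=\sigma$.
\end{enumerate}
\end{definition}

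Since $N_\infty$ preserves fibers, the sequence (\ref{E:LES}) is the long exact
sequence of the Kan fibration $N_\infty p$.

\begin{lemma}
\label{L:Lift}
A fibration $p:E\to G$ with $E$ non-empty and $G$ connected lifts cubes.
\end{lemma}

\begin{proof}
The inclusion of a vertex in a standard cube is anodyne. Hence a cube of
$N_\infty G$ lifts to $N_\infty E$ as soon as one of its vertices does. Applying
this to edges shows that $p$ is onto on vertices, so every cube of $N_\infty G$
lifts. For $\sigma:I_1^d\to G$, we obtain a map $I_L^d\to E$ lying over the
composite of $\sigma$ with the collapse $I_L^d\to I_1^d$. Its restriction to the
unit cube that is not collapsed is a lift of $\sigma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dense Subgraphs of the Boolean Lattice}
\label{S:Dense}

Throughout this section $\Delta\geq 3$ and $R\geq\ell\geq 4$ are integers, and
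$g=60R$. We construct a $\Delta$-regular subgraph $\Gamma$ of a Boolean lattice,
retract its $R$-neighborhood onto it, and then attach to each edge of $\Gamma$ a
pair of polar coordinates on this neighborhood. It is essential that the
constant $2$ in Step 2 depends on neither $\Delta$ nor $R$.

\vskip .15in
\begin{center}
\large\textbf{Step 1 \quad The graph $\Gamma$.}
\end{center}

\begin{lemma}
\label{L:Gamma}
There is a graph $Q=I_1^d$ with a connected, $\Delta$-regular, induced subgraph
$\Gamma$ of girth greater than $g$, such that $d_\Gamma(x,y)=d_Q(x,y)$ for all
vertices $x,y$ of $\Gamma$ with $d_Q(x,y)\leq g$.
\end{lemma}

\begin{proof}
By a theorem of Erd\H{o}s and Sachs \cite{ES}, there is a finite $\Delta$-regular
graph $\Gamma_0$ of girth greater than $g$. Fix a vertex $o$ of $\Gamma_0$. Let
$Q$ be the Boolean lattice of all sets of edges of $\Gamma_0$, which we regard as
$1$-chains modulo $2$. Consider the subgraph of $Q$ induced on the chains $x$
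whose boundary is $o+\bar x$ for some vertex $\bar x$ of $\Gamma_0$, possibly
equal to $o$. If $x$ is such a chain, then $x+e$ is another one precisely when
the edge $e$ contains $\bar x$. Thus $x\mapsto\bar x$ is a covering map of
$1$-dimensional complexes. Let $\Gamma$ be the component containing the empty
chain. It is $\Delta$-regular and has girth greater than $g$.

If $d_Q(x,y)\leq g$, then $x+y$ is too small to contain a cycle. It is therefore
a forest with boundary $\bar x+\bar y$, so it is either empty or a path from
$\bar x$ to $\bar y$. Adding the edges of this path to $x$ one at a time gives a
path from $x$ to $y$ in $\Gamma$ of length $d_Q(x,y)$.
\end{proof}

\vskip .15in
\begin{center}
\large\textbf{Step 2 \quad Retracting a neighborhood of $\Gamma$.}
\end{center}

For $x\in Q$, let $\rho(x)$ be the distance from $x$ to $\Gamma$, and let $U$ be
the subgraph of $Q$ induced on the vertices with $\rho(x)\leq R$.

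\begin{lemma}
\label{L:Retract}
There is a function $\pi:V(U)\to V(\Gamma)$ that is the identity on $\Gamma$ and
satisfies
\begin{equation}
\label{E:Lip}
d_\Gamma(\pi(x),\pi(y))\leq 2\,d_Q(x,y)
\end{equation}
whenever $d_Q(x,y)\leq 6R$.
\end{lemma}

\begin{proof}
The identity of $\Gamma$ has this property by Lemma \ref{L:Gamma}, and we extend
it one vertex at a time. Suppose that $\pi$ has been defined on a set $D$. For
each $y\in U$ choose a nearest vertex $y'$ of $\Gamma$. If $y\in D$, then
$d_\Gamma(\pi(y),y')\leq 2R$.

First we observe that (\ref{E:Lip}) holds on $D$ up to distance $12R$. Indeed, if
$6R<d_Q(y,z)\leq 12R$, then $d_Q(y',z')\leq d_Q(y,z)+2R\leq g$. Lemma
\ref{L:Gamma} now gives
$$d_\Gamma(\pi(y),\pi(z))\leq d_Q(y,z)+6R\leq 2\,d_Q(y,z).$$

Let $x$ be a vertex of $U$ outside $D$. For each $y\in D$ with
$d_Q(x,y)\leq 6R$, consider the ball in $\Gamma$ with center $\pi(y)$ and radius
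$2\,d_Q(x,y)$. By the observation, any two of these balls meet. Their radii are
at most $12R$, and their centers are within $14R$ of $x'$. Hence they all lie in
the ball of radius $26R$ about $x'$, which induces a tree because the girth
exceeds $60R$. Finitely many subtrees of a tree that meet pairwise have a common
vertex, and we let $\pi(x)$ be such a vertex.
\end{proof}

\vskip .15in
\begin{center}
\large\textbf{Step 3 \quad Polar coordinates.}
\end{center}

Let $e$ be an oriented edge of $\Gamma$. Define
$\theta_e:|\Gamma|\to\R/6\ell\Z$ as follows. A point at distance $r<3\ell$ from
the midpoint of $e$ is sent to $r$ or to $-r$, according to whether it lies on
the side of the head or of the tail of $e$. This is unambiguous since the girth
exceeds $6\ell$. All other points are sent to $3\ell$. The map $\theta_e$ does
not increase distances, and its winding number along a cycle is the signed number
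of times that the cycle traverses $e$.

The functions $\theta_e\circ\pi$ and $\rho$ may both change along the same edge
of $U$, so they do not yet define a graph map to a cartesian product. We remedy
this by rounding. For $x\in U$, choose a real number $t$ representing
$\theta_e(\pi(x))/3\in\R/2\ell\Z$. Let $a$ and $b$ be the largest integers that
have the same parity as the cardinality of $x$ and satisfy
$$a\leq\frac{\rho(x)}{3}+t,\qquad b\leq\frac{\rho(x)}{3}-t.$$
Put
$$u_e(x)=\frac{a-b}{2}\in\Z/2\ell\Z,\qquad w_e(x)=\frac{a+b}{2}\in\Z.$$
Replacing $t$ by $t+2\ell$ replaces $(a,b)$ by $(a+2\ell,b-2\ell)$, so $u_e$ and
$w_e$ are well defined.

\begin{lemma}
\label{L:Polar}
These coordinates have the following properties.
\begin{enumerate}
\item $(u_e,w_e):U\to C_{2\ell}\,\Box\,\Z$ is a graph map.
\item $\rho(x)/3-2<w_e(x)\leq\rho(x)/3$.
\item If $u_e(x)\neq\ell$, then $\pi(x)$ is at distance less than $3\ell$ from
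the midpoint of $e$.
\item The winding number of $u_e$ along a cycle of $\Gamma$ is the signed number
of times that the cycle traverses $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along an edge of $U$ the function $\rho/3$ changes by at most $1/3$, and by
(\ref{E:Lip}) we can choose the representatives $t$ to differ by at most $2/3$.
Hence $a$ changes by less than $3$. Its parity changes, so it changes by $\pm1$,
and the same is true of $b$. Consequently exactly one of $u_e$ and $w_e$ changes,
and it changes by $\pm1$. This proves (1).

Each of $a$ and $b$ was obtained by rounding down by less than $2$. This gives
(2), and also $|(a-b)/2-t|<1$. The last inequality implies (3), since $t=\ell$
forces $u_e(x)=\ell$. It also implies that $u_e$ and $\theta_e$ have the same
winding number along each cycle of $\Gamma$, which is (4).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
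\section{The Test Cubes}
\label{S:Test}

In this section we fix a graph $G$ with a vertex $v$, integers $n\geq 2$ and
$f\geq 1$, and a graph map $\alpha:\Z^n\to G$ that is equal to $v$ outside
$[-m,m]^n$, where $m\geq 1$. Later $f$ will be the number of vertices of a fiber.
We choose constants in the following order:
$$k=n-1,\qquad \mu=m+n,\qquad \ell=\mu+1,\qquad H=2\mu+2k,$$
$$\Delta=2f+2,\qquad \chi=2\Delta^{6\ell},\qquad R=3(\chi^k+1)H+n.$$
Let $\Gamma\subset U\subset Q$ be the graphs of Section \ref{S:Dense}. Then $Q^k$
is again a Boolean lattice, and $Y=\Gamma^k$ is a connected induced subgraph of
it. Let $X$ be the $n$-skeleton of $|Q^k|$. It contains the $k$-dimensional
complex $|Y|=|\Gamma|^k$.

Choose a spanning tree of $\Gamma$ and orient the remaining edges. Each remaining
edge $e$ determines a cycle $\gamma_e$ that traverses $e$ once and otherwise lies
in the tree. Let $\mathcal C$ be the set of all $k$-tuples $c=(e_1,\ldots,e_k)$
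of remaining edges, and let
$$T_c=\gamma_{e_1}\times\cdots\times\gamma_{e_k}\subset|Y|$$
be the corresponding torus. The number of remaining edges is greater than
$(\Delta/2-1)\,\#V(\Gamma)=f\cdot\#V(\Gamma)$, and therefore
\begin{equation}
\label{E:Count}
\#\mathcal C>f\cdot\#V(Y).
\end{equation}

We now construct one copy of $\alpha$ for each $c\in\mathcal C$. The copies are
kept apart by placing them at different distances from $Y$. At most $\chi$ edges
of $\Gamma$ have their midpoints at distance less than $6\ell$ from a given
midpoint. Hence we can color the edges with $\chi$ colors so that distinct edges
of the same color have midpoints at least $6\ell$ apart. Number the $k$-tuples of
colors from $1$ to $\chi^k$, and let $j(c)$ be the number of the tuple of colors
of $c$. For $x=(x_1,\ldots,x_k)\in U^k$, put
$$h_c(x)=\sum_{i=1}^k w_{e_i}(x_i)-j(c)H,\qquad
\Phi_c(x)=\bigl(u_{e_1}(x_1),\ldots,u_{e_k}(x_k),h_c(x)\bigr).$$
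By Lemma \ref{L:Polar}(1), $\Phi_c$ is a graph map from $U^k$ to
$C_{2\ell}^k\,\Box\,\Z$. We represent the vertices of $C_{2\ell}$ by the integers
in $(-\ell,\ell\,]$, and in this way we also regard $\alpha$ as a graph map on
$C_{2\ell}^k\,\Box\,\Z$. Finally, let
$$S_c=\{x\in U^k \mid \Phi_c(x)\in[-\mu,\mu]^n\}.$$

\begin{lemma}
\label{L:Disjoint}
$ $
\begin{enumerate}
\item The sets $S_c$ are pairwise disjoint.
\item $h_c<-\mu$ on $Y$.
\item $h_c>\mu$ at each vertex of $U^k$ that is within distance $n$ of a vertex
outside $U^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s(x)=\sum_i\rho(x_i)/3$. By Lemma \ref{L:Polar}(2),
\begin{equation}
\label{E:Height}
s(x)-2k<h_c(x)+j(c)H\leq s(x).
\end{equation}
On $Y$ we have $s=0$, which gives (2). At a vertex as in (3) we have
$s(x)>(R-n)/3=(\chi^k+1)H$, and hence $h_c(x)>H-2k>\mu$.

If $x\in S_c$, then (\ref{E:Height}) shows that $s(x)+\mu$ lies in the interval
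$[\,j(c)H,(j(c)+1)H)$. Thus $x\in S_c\cap S_{c'}$ implies $j(c)=j(c')$, that is,
$e_i$ and $e_i'$ have the same color for each $i$. By Lemma \ref{L:Polar}(3), the
midpoints of both edges are at distance less than $3\ell$ from $\pi(x_i)$. So
$e_i=e_i'$ for each $i$, and $c=c'$.
\end{proof}

\begin{definition}
For a subset $\eps\subset\mathcal C$, the \textit{test cube}
$\sigma_\eps:Q^k\to G$ is given by
$$\sigma_\eps(x)=\begin{cases}
\alpha(\Phi_c(x)) & \text{if } x\in S_c \text{ for some } c\in\eps,\\
v & \text{otherwise.}
\end{cases}$$
\end{definition}

To describe the test cubes topologically, let $\T=(\R/2\ell\Z)^k$, so that
$|C_{2\ell}^k\,\Box\,\Z|=\T\times\R$. Let $\kappa:\T\times\R\to S^n$ collapse the
complement of the open cube $(-m-1,m+1)^n$ to the base point $*$. Then
$|\alpha|=\bar\alpha\circ\kappa$, where $\bar\alpha:S^n\to NG$ represents the
class of $\alpha$.

\begin{proposition}
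\label{P:Test}
Each $\sigma_\eps$ is a graph map, equal to $v$ on $Y$. Moreover, there is a map
$q_\eps:(X,|Y|)\to(S^n,*)$ with the following properties.
\begin{enumerate}
\item The restriction of $|\sigma_\eps|$ to $X$ is homotopic to
$\bar\alpha\circ q_\eps$ relative to $|Y|$.
\item If $z\in H_n(X,|Y|)$ has boundary $[T_c]$, then the degree of $q_\eps$ on
$z$ is $\pm1$ when $c\in\eps$, and is $0$ when $c\notin\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:Disjoint}(2), no $S_c$ meets $Y$, so $\sigma_\eps=v$ on $Y$.

\medskip
\textbf{The test cube is a graph map.}
Let $D$ be a face of $X$ contained in $|U^k|$. Each coordinate of $\Phi_c$ maps
the vertices of $D$ onto a path of length at most $n$. Let $K_c(D)$ be the
product of these paths. We call a face $D$ of $X$ \textit{active for} $c$ if it
lies in $|U^k|$ and $K_c(D)$ meets $[-m,m]^n$.

All vertices of such a face lie in $S_c$. Hence a face is active for at most one
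$c$, and no face of $|Y|$ is active. If $D$ is active for $c$, then every face of
$X$ containing $D$ lies in $|U^k|$ by Lemma \ref{L:Disjoint}(3), and so it is
also active for $c$. It follows that $\sigma_\eps=\alpha\circ\Phi_c$ on each face
that is active for some $c\in\eps$, and that $\sigma_\eps=v$ on every other face
of $X$. Applying this to edges shows that $\sigma_\eps$ is a graph map.

\medskip
\textbf{The homotopy.}
Let $\bar\Phi_c:X\cap|U^k|\to\T\times\R$ be the extension of $\Phi_c$ that is
multilinear on each face. It maps a face $D$ into $|K_c(D)|$. Thus
$\kappa\circ\bar\Phi_c$ is equal to $*$ on the faces that are not active for $c$,
and it extends by $*$ to a map $q_c:X\to S^n$. Let $q_\eps$ be equal to $q_c$ on
the faces active for $c\in\eps$, and to $*$ on all other faces.

Consider the two maps $|\Phi_c|$ and $|\mathrm{id}|\circ\bar\Phi_c$ from
$X\cap|U^k|$ to $N(C_{2\ell}^k\,\Box\,\Z)$. Both send each face $D$ into the
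contractible space $NK_c(D)$, and $K_c(D')\subset K_c(D)$ when $D'\subset D$. By
induction on skeleta, they are joined by a homotopy that keeps each $D$ in
$NK_c(D)$. Composing with $N\alpha$ gives a homotopy from $|\alpha\circ\Phi_c|$
to $\bar\alpha\circ q_c$, and this homotopy is constant at $v$ on the faces that
are not active for $c$. The homotopies for the various $c\in\eps$ therefore fit
together, which proves (1).

\medskip
\textbf{The degree.}
The map $q_\eps$ factors through a wedge of spheres, one for each element of
$\eps$. So its degree on $z$ is the sum of the degrees of the $q_{c'}$ with
$c'\in\eps$. It suffices to show that $q_{c'}$ has degree $\pm1$ on $z$ if
$c'=c$, and degree $0$ otherwise.

Let $W$ be the cone obtained from $\T\times\R$ by collapsing
$\T\times[\mu,\infty)$ to a point, and let $W_-=\T\times(-\infty,-\mu]$. By parts
(2) and (3) of Lemma \ref{L:Disjoint}, $\bar\Phi_{c'}$ extends to a map of pairs
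$(X,|Y|)\to(W,W_-)$ that sends every face not in $|U^k|$ to the apex. Its
composite with the map $(W,W_-)\to(S^n,*)$ induced by $\kappa$ is $q_{c'}$. The
group $H_n(W,W_-)$ is infinite cyclic, generated by $\T\times[-\mu,\mu]$. Both
$\kappa$ and the boundary map to $H_k(W_-)=H_k(\T)$ are isomorphisms on it.

Hence, up to sign, the degree of $q_{c'}$ on $z$ is the degree of the map
$T_c\to\T$ given by the first $k$ coordinates of $\bar\Phi_{c'}$. This is the
product over $i$ of the winding numbers of $u_{e_i'}$ along $\gamma_{e_i}$. By
Lemma \ref{L:Polar}(4), the product is $1$ if $c'=c$ and $0$ otherwise.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fibrations}
\label{S:Fibrations}

We first show that any lifts of the test cubes give rise to a lift of $\alpha$.
We then combine the tests for different classes, in order to obtain a single base
vertex that works for all of them.

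\begin{proposition}
\label{P:Pigeonhole}
In the notation of Section \ref{S:Test}, let $y_0$ be a vertex of $Y$, and let
$p:E\to G$ be a graph map whose fiber $F$ over $v$ has at most $f$ vertices.
Suppose that, for some vertex $\tilde v$ of $F$, each test cube $\sigma_\eps$ has
a lift $\widetilde\sigma_\eps$ with $\widetilde\sigma_\eps(y_0)=\tilde v$. Then
the class of $\alpha$ lies in $p_*A_n(E,\tilde v)$.
\end{proposition}

\begin{proof}
Each $\widetilde\sigma_\eps$ maps $Y$ into $F$. There are at most $f^{\#V(Y)}$
maps from $Y$ to $F$, while by (\ref{E:Count}) the number of subsets $\eps$ is
greater than $2^{f\cdot\#V(Y)}$. Hence there are subsets $\eps\neq\eps'$ whose
lifts agree on $Y$. We may assume that some $c$ lies in $\eps$ but not in
$\eps'$.

The complex $X$ is $k$-connected, so the inclusion of $T_c$ extends to a map
$\lambda$ from the cone on $T_c$ to $X$. Let $\Sigma T_c$ be the union of two
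such cones, with base point a vertex $y$ of $T_c$. Since the two lifts agree on
$Y$, the maps $|\widetilde\sigma_\eps|\circ\lambda$ and
$|\widetilde\sigma_{\eps'}|\circ\lambda$ together define a map
$$\psi:\Sigma T_c\longrightarrow NE.$$
By Proposition \ref{P:Test}, $Np\circ\psi$ is based homotopic to
$\bar\alpha\circ q$, where $q:\Sigma T_c\to S^n$ is made up of
$q_\eps\circ\lambda$ and $q_{\eps'}\circ\lambda$ and has degree $\pm1$.

The suspension of a torus is homotopy equivalent to a wedge of spheres. So there
is a based map $\iota:S^n\to\Sigma T_c$ for which $q\circ\iota$ has degree $1$.
By Theorem \ref{T:Nerve}, $\psi\circ\iota$ gives an element of
$A_n(E,\widetilde\sigma_\eps(y))$ that is sent to the class of $\alpha$. Finally,
the image of a path from $y$ to $y_0$ in $Y$ is a path from
$\widetilde\sigma_\eps(y)$ to $\tilde v$ inside $F$. Moving the base vertex along
this path does not change the image in $A_n(G,v)$.
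\end{proof}

\begin{theorem}
\label{T:Main}
Let $p:E\to G$ be a graph map that lifts cubes, and suppose that its fiber $F$
over a vertex $v$ is finite. Then there is a vertex $\tilde v$ of $F$ such that
\begin{enumerate}
\item $p_*A_1(E,\tilde v)$ has index at most $\#V(F)$ in $A_1(G,v)$, and
\item $p_*:A_n(E,\tilde v)\to A_n(G,v)$ is onto for all $n\geq 2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f=\#V(F)$, which is positive because the $0$-cube $v$ lifts. A
\textit{based cube} will mean a cube in $G$ with a distinguished vertex that is
sent to $v$.

\medskip
\textbf{Finitely many based cubes can be lifted from a common vertex.}
Let $\sigma_1$ and $\sigma_2$ be based cubes. After applying symmetries, we may
assume that both distinguished vertices are the empty set. For a set $x$ of
integers, let $x^{-j}$ be obtained from $x$ by deleting its $j$ smallest
elements. Adding one element to $x$, or increasing $j$ by one, changes $x^{-j}$
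by at most one element. Therefore
$$\sigma(x,y)=\begin{cases}
\sigma_1(x^{-\#y}) & \text{if } \#x\geq\#y,\\
\sigma_2(y^{-\#x}) & \text{if } \#y\geq\#x
\end{cases}$$
is a based cube, and it has $\sigma_1$ and $\sigma_2$ as faces through its
distinguished vertex. By induction, any finite family of based cubes is contained
in a single based cube in this way. A lift of that cube gives lifts of all
members of the family, with the same value at the distinguished vertices.

\medskip
\textbf{The choice of $\tilde v$.}
Suppose that each vertex $\tilde v$ of $F$ violates (1) or (2). We claim that for
each $\tilde v$ there is a finite family of based cubes that cannot all be lifted
from $\tilde v$. The union of these $f$ families then contradicts the previous
paragraph.

If (2) fails, choose a class $\alpha\in A_n(G,v)$ outside the image. By
Proposition \ref{P:Pigeonhole}, its test cubes, based at $y_0$, form such a
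family. If (1) fails, choose loops $\omega_0,\ldots,\omega_f$ in distinct right
cosets of $p_*A_1(E,\tilde v)$. A loop $\omega:I_L\to G$ gives the based cube
$x\mapsto\omega(\#x)$, and a lift of this cube restricts to a lift of $\omega$
along any maximal chain of $B_L$. If all the $\omega_i$ had lifts starting at
$\tilde v$, then two of these lifts would end at the same vertex of $F$. We would
then have $\omega_i\omega_j^{-1}\in p_*A_1(E,\tilde v)$ for some $i\neq j$, which
is impossible.
\end{proof}

\begin{corollary}
\label{C:Fibration}
Let $p:E\to G$ be a fibration whose fiber $F$ over $v$ is finite. Then for every
base vertex in $F$ and all $n\geq 2$, the connecting homomorphism
$\partial:A_n(G)\to A_{n-1}(F)$ is zero. Equivalently, $A_1(F)\to A_1(E)$ is
injective, and
$$0\longrightarrow A_n(F)\longrightarrow A_n(E)\longrightarrow A_n(G)
\longrightarrow 0$$
is exact for all $n\geq 2$.
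\end{corollary}

\begin{proof}
Replacing $E$ and $G$ by the components of their base vertices, we still have a
fibration. By Lemma \ref{L:Lift} and Theorem \ref{T:Main}, $p_*$ is onto in all
degrees $n\geq 2$ at some vertex of $E$. Since $E$ is connected, the same is true
at every vertex. The result now follows from (\ref{E:LES}).
\end{proof}

Each of the Hopf fibrations $S^3\to S^2$, $S^7\to S^4$ and $S^{15}\to S^8$ has a
non-zero connecting homomorphism. So none of them can be imitated by a fibration
of finite graphs, not even on the first non-zero homotopy group of the base.

\begin{corollary}
\label{C:Aspherical}
Let $G$ be connected, and let $p:E\to G$ be a graph map that lifts cubes and has
a finite fiber. If every component of $E$ is aspherical, then $G$ is aspherical.
In particular, the base of a fibration with a finite fiber and a contractible
total graph is aspherical.
\end{corollary}

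\begin{proof}
This is immediate from Theorem \ref{T:Main} and Lemma \ref{L:Lift}.
\end{proof}

When the fiber is aspherical, for instance a cycle, all of the twisting of a
fibration comes from the fundamental group of the base.

\begin{corollary}
Let $p:E\to G$ be a fibration over a connected graph, with a finite aspherical
fiber $F$. Then, up to homotopy, $NE\to NG$ is pulled back from a fibration over
the Eilenberg--MacLane space $K(A_1(G),1)$. In particular, if $A_1(G)$ is trivial
then $NE\simeq NF\times NG$.
\end{corollary}

\begin{proof}
The map $NE\to NG$ has homotopy fiber $NF$, so it is classified by a map
$\varphi:NG\to B\,\mathrm{aut}(NF)$. By a theorem of Gottlieb \cite{Gottlieb},
the identity component of $\mathrm{aut}(NF)$ is aspherical, and evaluation at a
point identifies its fundamental group with the center of $\pi_1(NF)$. Thus
$B\,\mathrm{aut}(NF)$ has no homotopy above degree $2$, and the map induced by
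$\varphi$ on $\pi_2$ is the connecting homomorphism. This is zero by Corollary
\ref{C:Fibration}. The space $K(A_1(G),1)$ is obtained from $NG$ by attaching
cells of dimension at least $3$, so $\varphi$ extends over it.
\end{proof}

A cube of dimension $d$ can always be contracted in $d$ steps, one coordinate at
a time. Our last corollary says that the number of steps must grow with $d$ as
soon as there is any higher homotopy.

\begin{corollary}
\label{C:Time}
Let $G$ be a finite connected graph. Suppose that there is an integer $L$ such
that every cube in $G$ is joined to a constant map by a homotopy of length at
most $L$. Then $G$ is aspherical.
\end{corollary}

\begin{proof}
After increasing $L$ by the diameter of $G$, we may assume that all the constants
are a fixed vertex $v$. Let $P_L$ be the finite graph whose vertices are the
graph maps $\omega:I_L\to G$ with $\omega(0)=v$, two of them being adjacent if
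their values are adjacent or equal at each point of $I_L$. Stopping the paths at
the times $L,L-1,\ldots,0$ shows that $P_L$ is contractible. Our hypothesis says
precisely that the graph map $P_L\to G$ given by $\omega\mapsto\omega(L)$ lifts
cubes. Now apply Corollary \ref{C:Aspherical}.
\end{proof}

The graphs $P_L$ also show that both hypotheses of Theorem \ref{T:Main} are
needed. For any finite connected graph $G$ and any $d$, the map $P_L\to G$ lifts
all cubes of dimension at most $d$ once $L$ is large, and it is zero on all
homotopy groups. The disjoint union of all the $P_L$ is a locally finite graph
with contractible components, and every cube in $G$ lifts to it.

\medskip
\textbf{Conclusion}. The argument rests on a single comparison. A map to a finite
graph carries a bounded amount of information per vertex, while a subcomplex of
the Boolean lattice can have arbitrarily many independent cycles per vertex. Two
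questions are left open. We do not know whether every fibration with a finite
fiber over a simply connected graph is a product up to homotopy. Nor do we know
whether a finite graph that is not aspherical must have infinitely many non-zero
homotopy groups.

\end{document}
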